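\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The fundamental gap of the Robin $p$-Laplacian]{The fundamental gap of the one-dimensional $p$-Laplacian for all Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1<p<\infty$ and every Robin parameter $\alpha\in(-\infty,\infty]$, the constants are the only minimisers of the fundamental gap of the $p$-Laplacian on an interval among convex potentials. The same is true among centred single-well potentials. If the two endpoints carry different parameters, the bound for the smaller one persists, but constant potentials are never minimisers.
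\end{abstract}

\maketitle

\section{Introduction}

The \emph{fundamental gap} of a Schr\"odinger operator, the difference of its two lowest eigenvalues, measures how well the ground state is separated from the rest of the spectrum. A basic question is which potentials can make this separation smaller than it is for the free operator.

On an interval with Dirichlet conditions, symmetric single wells cannot do so, by a theorem of Ashbaugh and Benguria \cite{AB}. Horv\'ath \cite{Hor} showed that the well need only be centred. Lavine \cite{Lav} proved the corresponding result for convex potentials, with Dirichlet or Neumann conditions. Andrews, Clutterbuck and Hauer \cite{ACH} extended Lavine's theorem to Robin conditions on $(-1,1)$ with parameter $\alpha\ge-\frac12$. Ashbaugh and Kielty \cite{AK} allowed two different parameters in this range. They also treated centred single wells for $\alpha\ge0$, and conjectured that both classes obey the bound for every $\alpha$.

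Less is known for the $p$-Laplacian. Symmetric single wells, and the passage from convex to linear potentials, are considered in \cite{ACH}, but the sharp bound for convex potentials is obtained there only for $p=2$. Under Dirichlet conditions, the sharp bound for all $p$ is due to Cheng, Lian and Wang \cite{CLW} for centred single wells, and recently to Chen and Hauer \cite{CH} for convex potentials. Further references can be found in \cite{CH}.

Here we prove the sharp bound for all $p$ and all Robin parameters. The existing arguments for convex potentials do not reach this range. Those of \cite{Lav,ACH} rest on an integral identity special to $p=2$, whose boundary terms carry the factor $1+2\alpha$. That of \cite{CH} rescales the two nodal intervals of the second eigenfunction, and so uses the scale invariance of the Dirichlet condition. We work instead with the Riccati equation. For $\alpha\le0$ we show that a linear potential always leaves the centre of mass of the second eigenfunction further uphill than that of the first. For $\alpha>0$ we cut the second eigenfunction into three pieces, two of which are Robin ground states, and show that a linear potential lowers the first eigenvalue less on a shorter interval.

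To state the results, let $I=(-1,1)$, $1<p<\infty$ and $V\in L^1(I)$. We consider the equation
\begin{equation}\label{eq:main}
-\big(|u'|^{p-2}u'\big)'+V|u|^{p-2}u=\lambda|u|^{p-2}u\quad\text{on }I
\end{equation}
with boundary conditions
\begin{equation}\label{eq:bc}
|u'|^{p-2}u'=\alpha|u|^{p-2}u\ \text{ at }x=-1,\qquad
|u'|^{p-2}u'=-\beta|u|^{p-2}u\ \text{ at }x=1.
\end{equation}
Here $\alpha,\beta\in(-\infty,\infty]$, and the value $\infty$ stands for the Dirichlet condition. The eigenvalues form a sequence $\lambda_0<\lambda_1<\cdots$, and we put
\[
\Gamma_p(V;\alpha,\beta)=\lambda_1-\lambda_0,\qquad \Gamma_p(V;\alpha)=\Gamma_p(V;\alpha,\alpha).
\]
Potentials that agree almost everywhere are identified. Our main result is the following.

\begin{theorem}\label{thm:convex}
Let $1<p<\infty$ and $\alpha,\beta\in(-\infty,\infty]$. Every convex $V\in L^1(I)$ satisfies
\begin{equation}\label{eq:bound}
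\Gamma_p(V;\alpha,\beta)\ge\Gamma_p\big(0;\min\{\alpha,\beta\}\big).
\end{equation}
Equality holds if and only if $V$ is constant and $\alpha=\beta$.
\end{theorem}

Call $V$ a \emph{centred single well} if it is non-increasing on $(-1,0)$ and non-decreasing on $(0,1)$. No symmetry is required.

\begin{theorem}\label{thm:well}
Theorem~\ref{thm:convex}, including the case of equality, also holds for every centred single well $V\in L^1(I)$.
\end{theorem}

Thus constants minimise the gap in both classes whenever $\alpha=\beta$; the case $p=2$ of this statement is the conjecture of \cite{AK}. The next result shows that there are no other boundary conditions for which they do so. For convex potentials and $p=2$ this was expected in \cite[Section~3]{AK}, and checked there for $(\alpha,\beta)=(\infty,0)$.

\begin{theorem}\label{thm:asym}
Let $1<p<\infty$ and $-\infty<\alpha<\beta\le\infty$, and let $U(x)=x$ or $U(x)=\sgn x$. Then
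\[
\frac{\mathrm d}{\mathrm da}\Big|_{a=0}\Gamma_p(aU;\alpha,\beta)>0.
\]
In particular, constants minimise $\Gamma_p(\,\cdot\,;\alpha,\beta)$ in neither of the two classes.
\end{theorem}

We do not determine the minimum value for a fixed pair $\alpha\ne\beta$.

The paper is arranged as follows. Section~\ref{sec:prelim} collects facts about the first two eigenfunctions. Section~\ref{sec:reduction} reduces the problem to linear and step potentials. These are treated for $\alpha\le0$ in Section~\ref{sec:negative} and for $\alpha>0$ in Section~\ref{sec:positive}. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

Everything in this section holds, with the same proofs, on any interval $(-b,b)$. Throughout the paper, $U$ denotes either of the functions $x$ and $\sgn x$.

Let $H(s)=(p-1)|s|^{p/(p-1)}$. This is an even $C^1$ function, and $H'$ is odd and strictly increasing. For a non-trivial solution $u$ of \eqref{eq:main}, define
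\[
\rho=|u|^p,\qquad w=-\frac{|u'|^{p-2}u'}{|u|^{p-2}u},\qquad E=(p-1)|u'|^p+(\lambda-V)\rho.
\]
Away from the zeros of $u$ we have
\begin{equation}\label{eq:riccati}
w'=\lambda-V+H(w),\qquad \rho'=-H'(w)\rho,\qquad E=\rho w',
\end{equation}
and \eqref{eq:bc} reads $w(-1)=-\alpha$, $w(1)=\beta$. Equation \eqref{eq:main} gives $\big((p-1)|u'|^p\big)'=(V-\lambda)\rho'$. So if $V$ has bounded variation, then
\begin{equation}\label{eq:energy}
\mathrm dE=-\rho\dd V.
\end{equation}

To continue $w$ through its poles we use a Pr\"ufer angle. Put
\[
\vartheta(s)=\int_0^s\frac{\mathrm d\tau}{1+H(\tau)},\qquad \omega=2\vartheta(\infty)<\infty.
\]
Let $T$ be the $\omega$-periodic extension of $\vartheta^{-1}$, and let $G=1/(1+H(T))$, with $G=0$ at the poles of $T$. Since $G'=-H'(T)G$ tends to zero at the poles, $G$ is an even, periodic $C^1$ function. Write $w=T(\theta)$ with $\theta$ continuous, and set $R=|u|^p+(p-1)|u'|^p>0$. Then $\rho=RG(\theta)$, $E=R\theta'$, and
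\begin{equation}\label{eq:prufer}
\theta'=1+(\lambda-V-1)G(\theta),\qquad R'=-(\lambda-V-1)G'(\theta)R.
\end{equation}

We use the following standard facts from half-linear Sturm--Liouville theory \cite{BD,DR}. The angle $\theta$ meets the poles of $T$ exactly at the zeros of $u$, and crosses them upwards. The eigenvalue $\lambda_i$ is the unique $\lambda$ for which \eqref{eq:prufer} has a solution with
\[
\theta(-1)=-\vartheta(\alpha),\qquad \theta(1)=\vartheta(\beta)+i\omega.
\]
Its eigenfunction $u_i$ is unique up to a factor and has exactly $i$ zeros in $I$. Finally, $\lambda_0$ is the minimum of
\[
\int_I\big(|u'|^p+V|u|^p\big)\dx+\alpha|u(-1)|^p+\beta|u(1)|^p
\]
over $u\in W^{1,p}(I)$ with $\int_I|u|^p\dx=1$. At a Dirichlet endpoint, $u$ is required to vanish and the boundary term is omitted.

Since $G$ is Lipschitz and $G(\theta)>0$ except at isolated points, we also have the \emph{comparison principle}. Suppose that $\theta$ and $\tilde\theta$ are angles on $[x_0,x_1]$ with $\lambda-V\le\tilde\lambda-\tilde V$. Then $\theta(x_0)\le\tilde\theta(x_0)$ implies $\theta(x_1)\le\tilde\theta(x_1)$, and $\theta(x_1)\ge\tilde\theta(x_1)$ implies $\theta(x_0)\ge\tilde\theta(x_0)$. The conclusions are strict unless the two solutions coincide and $\lambda-V=\tilde\lambda-\tilde V$ almost everywhere.

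We normalise by $\int_I|u_i|^p\dx=1$, and attach the index $i$ to all quantities built from $u_i$. The zero of $u_1$ in $I$ is denoted by $z$, and
\[
\psi=\rho_1-\rho_0,\qquad\text{so that}\qquad\int_I\psi\dx=0.
\]

The first lemma is the Hellmann--Feynman formula, in a form that includes Dirichlet endpoints.

\begin{lemma}\label{lem:variation}
The eigenvalue $\lambda_i$ and the function $\rho_i\in C(\bar I)$ depend continuously on $(V,A,B)=(V,\vartheta(\alpha),\vartheta(\beta))\in L^1(I)\times(-\frac\omega2,\frac\omega2]^2$. Along a $C^1$ family of such data,
\begin{equation}\label{eq:HF}
\dot\lambda_i=\int_I\dot V\rho_i\dx+R_i(-1)\dot A+R_i(1)\dot B.
\end{equation}
For the problem on $(-b,b)$ with fixed $\alpha$, $\beta$ and $V\in C(\R)$, we have $\partial_b\lambda_i=-E_i(b)-E_i(-b)$.
\end{lemma}

\begin{proof}
As $G\in C^1$, the angle is a $C^1$ function of its initial value and of the parameters. By \eqref{eq:prufer}, its variation satisfies
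\[
(R\dot\theta)'=(\dot\lambda-\dot V)\rho.
\]
In particular $\partial_\lambda\theta(1)>0$ for a fixed initial value, so the implicit function theorem gives the asserted regularity. Integrating with $\dot\theta(-1)=-\dot A$ and $\dot\theta(1)=\dot B$ gives \eqref{eq:HF}. When $b$ varies we have instead $\dot\theta(\pm b)=\mp\theta'(\pm b)$, and we use $R\theta'=E$.
\end{proof}

The sign pattern of $\psi$ is well known; compare \cite{AB,ACH}.

\begin{lemma}\label{lem:shape}
We have $w_1<w_0$ on $(z,1)$. There are points $-1\le\xi_-<z<\xi_+\le1$, at least one of which lies in $I$, such that
\[
\psi<0\ \text{ on }(\xi_-,\xi_+),\qquad \psi>0\ \text{ on }I\setminus[\xi_-,\xi_+].
\]
Moreover:
\begin{enumerate}
\item[(i)] $\xi_\pm\in I$ if and only if $R_1(\pm1)>R_0(\pm1)$. At an endpoint with finite parameter, this is equivalent to $\psi(\pm1)>0$.
\item[(ii)] $\int_IU\psi\dx>0$ if $\xi_-=-1$, and also if $U=\sgn$ and $\xi_+\le0$.
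\item[(iii)] If $\int_IU\psi\dx=0$, then $\xi_\pm\in I$. If in addition $U=\sgn$, then $\xi_-<0<\xi_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison from the two endpoints gives $\theta_1-\omega<\theta_0<\theta_1$ on $I$. Hence $w_1>w_0$ on $(-1,z)$ and $w_1<w_0$ on $(z,1)$. By \eqref{eq:riccati}, the ratio $\rho_1/\rho_0$ decreases strictly to $0$ on $(-1,z)$ and increases strictly on $(z,1)$. Its limits at $\pm1$ are $R_1(\pm1)/R_0(\pm1)$; at a Dirichlet endpoint this follows from l'H\^opital's rule for $u_1/u_0$. Together with $\int_I\psi=0$, this gives the sign pattern and (i).

If $\xi_-=-1$, then $\int_Ix\psi=\int_I(x-\xi_+)\psi>0$. Also
\[
\int_I\psi\sgn x\dx=2\int_0^1\psi\dx=-2\int_{-1}^0\psi\dx.
\]
This is positive if $\xi_+\le0$, and also if $\xi_-=-1$ and $\xi_+>0$. This proves (ii), and (iii) follows from (ii) and its mirror image.
\end{proof}

Next we compare each eigenfunction with its reflection.

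\begin{lemma}\label{lem:reflection}
Let $\alpha\le\beta$, and let $V(x)\ge V(-x)$ for almost every $x\in(0,1)$. Then $z\le0$. Suppose in addition that $\alpha<\beta$, or that the inequality for $V$ is strict almost everywhere. Then $z<0$, the ratio $\rho_0(-x)/\rho_0(x)$ is strictly increasing on $[0,1)$, and $\rho_1(-x)/\rho_1(x)$ is strictly increasing on $(|z|,1)$.
\end{lemma}

\begin{proof}
The function $i\omega-\theta_i(-x)$ solves the angle equation with potential $V(-x)$, and its value at $x=1$ is $i\omega+\vartheta(\alpha)\le\theta_i(1)$. By comparison,
\[
\theta_i(x)\ge i\omega-\theta_i(-x)\qquad(0\le x<1),
\]
with strict inequality under the additional hypothesis. Taking $i=1$ and $x=0$ gives the statements about $z$. In the strict case we obtain $w_i(x)>-w_i(-x)$ on the stated intervals. There the logarithmic derivative of $\rho_i(-x)/\rho_i(x)$ is $H'(w_i(x))+H'(w_i(-x))>0$.
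\end{proof}

Finally we compare the two sides of the zero of $u_1$ at equal values of $|w_1|$.

\begin{lemma}\label{lem:node}
Let $V=aU$ with $a>0$. Suppose that $-1\le x_-<z<x_+\le1$, that $E_1>0$ on $[x_-,x_+]$, and that $w_1(x_\pm)=\mp t_0$ for some $t_0\in[0,\infty)$. For $t\ge t_0$, let $x_\pm(t)\in[x_-,x_+]$ be the points on either side of $z$ at which $w_1=\mp t$. Then
\[
x_-(t)+x_+(t)\le x_-+x_+\qquad\text{and}\qquad\rho_1(x_+)\ge\rho_1(x_-).
\]
\end{lemma}

\begin{proof}
The points $x_\pm(t)$ are well defined because $w_1'>0$ on both sides of $z$. Put $P_\pm(t)=\lambda_1-V(x_\pm(t))+H(t)$. As $V$ is non-decreasing, $0<P_+\le P_-$. By \eqref{eq:riccati}, for all but at most one $t$,
\[
x_\pm'(t)=\mp\frac1{P_\pm(t)},\qquad \frac{\mathrm d}{\mathrm dt}\log\rho_1(x_\pm(t))=-\frac{H'(t)}{P_\pm(t)}.
\]
So $x_-(t)+x_+(t)$ and $\rho_1(x_+(t))/\rho_1(x_-(t))$ are non-increasing. The ratio equals $|u_1'(x_+(t))/u_1'(x_-(t))|^p$, which tends to $1$ as $t\to\infty$.
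\end{proof}

\section{Comparison with linear and step potentials}\label{sec:reduction}

Let $\mathcal C$ be the class of integrable convex potentials, and $\mathcal S$ the class of integrable centred single wells. For $M>0$, let $\mathcal C_M\subset\mathcal C$ consist of those with Lipschitz constant at most $M$, and let $\mathcal S_M\subset\mathcal S$ consist of those with $|V|\le M$. The first-variation argument below goes back to Lavine \cite{Lav} and Horv\'ath \cite{Hor}; see also \cite{AK}.

\begin{lemma}\label{lem:reduction}
Let $\alpha\in(-\infty,\infty]$. Then $\Gamma_p(\,\cdot\,;\alpha)$ attains its minimum on $\mathcal C_M$ and on $\mathcal S_M$. Every minimiser on $\mathcal C_M$ or $\mathcal C$ has the form $ax+c$, and every minimiser on $\mathcal S_M$ or $\mathcal S$ has the form $a\sgn x+c$.
\end{lemma}

\begin{proof}
The gap is continuous on $L^1(I)$ and is unchanged when a constant is added to $V$. Existence therefore follows from the theorems of Arzel\`a--Ascoli and Helly.

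Let $V$ be a minimiser on one of the four classes. Each class is a convex set, so \eqref{eq:HF} gives $\int_I(W-V)\psi\dx\ge0$ for all $W$ in the class. Since $\psi\ne0$ almost everywhere,
\begin{equation}\label{eq:competitor}
W\text{ in the class and }(W-V)\psi\le0\quad\Longrightarrow\quad V=W.
\end{equation}
The classes $\mathcal C$ and $\mathcal S$ are invariant under adding any real multiple of $x$ and of $\sgn x$, respectively. For these two classes, then, $\int_IU\psi\dx=0$ and Lemma~\ref{lem:shape}(iii) applies. Consequently the values $V(\xi_\pm)$ used below are always finite. At $\pm1$ they are understood as one-sided limits.

In the convex case, apply \eqref{eq:competitor} to the affine function $W$ that agrees with $V$ at $\xi_-$ and $\xi_+$.

In the single-well case, suppose first that $\xi_-<0<\xi_+$. Then \eqref{eq:competitor} applies to the function $W$ equal to $V(\xi_-)$ on $(-1,0)$ and to $V(\xi_+)$ on $(0,1)$. Otherwise the class is $\mathcal S_M$, and after a reflection we may assume $\xi_+\le0$. Take $W=V(\xi_-)$ on $(-1,\xi_+)$ and $W=\inf V$ on $(\xi_+,1)$. By \eqref{eq:competitor}, $V=W$ is non-increasing on $I$. Lemma~\ref{lem:reflection}, applied to $V(-x)$, now gives $z\ge0$. This contradicts $z<\xi_+\le0$.
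\end{proof}

\section{Fundamental gap estimates for non-positive Robin parameters}\label{sec:negative}

In this range the gap is monotone in the strength of the potential. The comparison of boundary energies in the proof is adapted from \cite[Lemma~6.1]{ACH}.

\begin{proposition}\label{prop:negative}
If $\alpha\le0$, then $a\mapsto\Gamma_p(aU;\alpha)$ is strictly increasing on $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $V=aU$ with $a>0$, and write $\Gamma=\lambda_1-\lambda_0$. By \eqref{eq:HF}, we must show that $\int_IU\psi\dx>0$. Lemma~\ref{lem:reflection} gives $z<0$ and
\begin{equation}\label{eq:leans}
\rho_0(-x)>\rho_0(x)\qquad(0<x\le1).
\end{equation}

Put $k_\pm=w_1'(\pm1)=\lambda_1\mp a+H(\alpha)$. By \eqref{eq:energy}, $E_1$ is non-increasing. Since $E_1(z)>0$, it follows that $k_->0$. At the endpoints,
\[
(E_1-E_0)(\pm1)=k_\pm\psi(\pm1)+\Gamma\rho_0(\pm1).
\]
Integrating \eqref{eq:energy} for both eigenfunctions and subtracting, we find
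\[
k_+\psi(1)=k_-\psi(-1)+\Gamma\big(\rho_0(-1)-\rho_0(1)\big)-a\int_I\psi\dd U.
\]
The last integral is $0$ if $U=x$. If $U=\sgn$ it is $2\psi(0)$, which is non-positive when $\xi_+\ge0$, because $\xi_-<z<0$. Hence
\begin{equation}\label{eq:key}
k_+\psi(1)>0\quad\text{whenever $\xi_->-1$ and either $U=x$ or $\xi_+\ge0$.}
\end{equation}

We claim that $\psi(1)>0$ for all $a\ge0$. For $a=0$ the function $\psi$ is even, so both $\xi_\pm$ lie in $I$ and $\psi(1)>0$. If $\psi(1)=0$ for some $a>0$, then $\xi_+=1$ and so $\xi_->-1$, contradicting \eqref{eq:key}. The claim follows by continuity in $a$.

If the hypothesis of \eqref{eq:key} fails, then $\int_IU\psi\dx>0$ by Lemma~\ref{lem:shape}(ii). If it holds, then $k_+>0$ by the claim, so $E_1>0$ on all of $\bar I$. Lemma~\ref{lem:node}, with $x_\pm=\pm1$ and $t_0=-\alpha$, gives $\rho_1(-1)\le\rho_1(1)$. By Lemma~\ref{lem:reflection}, therefore,
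\[
\rho_1(-x)<\rho_1(x)\qquad(|z|<x<1).
\]
On $(z,1)$ the function $w_1$ increases to $\alpha\le0$, so $\rho_1$ is strictly increasing there. The last inequality thus holds for $0<x\le|z|$ as well. Together with \eqref{eq:leans}, this gives
\[
\int_IU\rho_1\dx>0>\int_IU\rho_0\dx.\qedhere
\]
\end{proof}

\section{Fundamental gap estimates for positive Robin parameters}\label{sec:positive}

In this section $\alpha=\beta\in(0,\infty]$. Let $\mu_0<\mu_1<\cdots$ be the eigenvalues on $I$ for $V=0$. Let $\Lambda(\ell,a)$ be the first eigenvalue on $(-\ell/2,\ell/2)$ for $V=ax$. The numbers $\mu_n$ and $\Lambda(\ell,0)$ are positive, and separating variables in \eqref{eq:riccati} gives
\begin{equation}\label{eq:free}
\int_{-\alpha}^{\alpha}\frac{\mathrm ds}{\Lambda(\ell,0)+H(s)}=\ell,\qquad
\int_{-\alpha}^{\alpha}\frac{\mathrm ds}{\mu_n+H(s)}+n\int_\R\frac{\mathrm ds}{\mu_n+H(s)}=2.
\end{equation}
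We write
\[
g(s)=\frac1{\mu_1+H(s)},\qquad g(\pm\infty)=0.
\]
This function is even and decreasing in $|s|$. Chebyshev's inequality will be used in the following form: if $\nu$ and $\tilde\nu$ are probability measures on $[0,\infty)$ and $\tilde\nu$ has a non-increasing density with respect to $\nu$, then $\int g\dd\tilde\nu\ge\int g\dd\nu$.

We first estimate how far a linear potential lowers the first eigenvalue. For $\alpha=\infty$ the next lemma also follows from scaling and concavity in $a$, the tools used in \cite{CH}.

\begin{lemma}\label{lem:deficit}
For fixed $a>0$, the function $D(\ell)=\Lambda(\ell,0)-\Lambda(\ell,a)$ is non-negative and strictly increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $b=\ell/2$ and $\Lambda=\Lambda(\ell,a)$. Let $u$ be the normalised first eigenfunction on $(-b,b)$, and set
\[
m=\int_{-b}^bx\rho\dx,\qquad S=\rho(-b)+\rho(b),\qquad e=E(-b)+E(b).
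\]
A bar denotes the same quantity for $a=0$. Lemma~\ref{lem:reflection} gives $m<0$. Using each of $u$ and the even function $\bar u$ as a test function for the other problem, we obtain
\begin{equation}\label{eq:Dm}
0\le D\le-am.
\end{equation}
By Lemma~\ref{lem:variation}, $\partial_bD=e-\bar e$. We show that this is positive by computing $e$ in two ways.

First, $(xE)'=E-ax\rho$ by \eqref{eq:energy}, and $\int|u'|^p=\Lambda-am-\alpha S$. (The term $\alpha S$ is absent when $\alpha=\infty$.) Hence
\[
be=(p-1)\int_{-b}^b|u'|^p\dx+\Lambda-2am=p\Lambda-(p+1)am-(p-1)\alpha S.
\]
Subtracting the same identity for $a=0$ and using \eqref{eq:Dm}, we get
\[
b(e-\bar e)\ge-am-(p-1)\alpha(S-\bar S).
\]
So $e>\bar e$ if $\alpha=\infty$, or if $S\le\bar S$.

Now suppose that $\alpha<\infty$ and $S>\bar S$. Put $\kappa=(\rho(-b)-\rho(b))/S$. Since $E(\pm b)=(\Lambda\mp ab+H(\alpha))\rho(\pm b)$, we have
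\begin{equation}\label{eq:second}
e-\bar e=\big(\bar\Lambda+H(\alpha)\big)(S-\bar S)+(ab\kappa-D)S.
\end{equation}
By Lemma~\ref{lem:reflection}, $0\le\rho(-x)-\rho(x)\le\kappa\big(\rho(-x)+\rho(x)\big)$ on $(0,b)$. Therefore
\[
D\le-am=a\int_0^bx\big(\rho(-x)-\rho(x)\big)\dx\le ab\kappa,
\]
and the right-hand side of \eqref{eq:second} is positive.
\end{proof}

\begin{proposition}\label{prop:linear}
If $0<\alpha\le\infty$ and $a>0$, then $\Gamma_p(ax;\alpha)>\Gamma_p(0;\alpha)$.
\end{proposition}

\begin{proof}
Let $V=ax$. The quantity to be proved positive is
\[
\delta=\Gamma_p(ax;\alpha)-\Gamma_p(0;\alpha)=\lambda_1-\mu_1+D(2).
\]

\emph{Step 1: three intervals.} The angle $\theta_1$ runs from $-\vartheta(\alpha)$ to $\omega+\vartheta(\alpha)$. Let $x_-\le x_+$ be the first points at which it takes the values $\vartheta(\alpha)$ and $\omega-\vartheta(\alpha)$. We have $E_1>0$ on $[-1,x_+]$. Indeed, $E_1=R_1\theta_1'$ is decreasing, so otherwise $\theta_1$ could never exceed $\omega-\vartheta(\alpha)$. Put
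\[
I_1=(-1,x_-),\qquad I_2=(x_-,x_+),\qquad I_3=(x_+,1),
\]
and let $I_j$ have length $\ell_j$ and midpoint $c_j$. If $\alpha=\infty$, then $x_-=x_+=z$ and all terms with $j=2$ are to be omitted.

The functions $\theta_1(x_++t)-\omega$ and $\theta_1(-1+t)$ have the same value at $t=0$, and the first solves the angle equation with the larger potential. It is thus strictly smaller for $t>0$. If $\ell_3\le\ell_1$, taking $t=\ell_3$ would give $\vartheta(\alpha)<\theta_1(-1+\ell_3)\le\vartheta(\alpha)$. Hence
\begin{equation}\label{eq:geometry}
\ell_1<\ell_3,\qquad c_2=\tfrac12(\ell_1-\ell_3)<0,\qquad c_3>0,\qquad \sum_j\ell_jc_j=0.
\end{equation}

\emph{Step 2: the outer intervals.} Let $j\in\{1,3\}$. On $I_j$ the function $u_1$ has no zero, and it satisfies the Robin condition with parameter $\alpha$ at both ends. So it is a first eigenfunction there, and $\lambda_1=ac_j+\Lambda(\ell_j,a)$. Writing $y_j=\Lambda(\ell_j,0)$, we obtain from Lemma~\ref{lem:deficit} that
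\[
y_j-\mu_1=\lambda_1-\mu_1-ac_j+D(\ell_j)<\delta-ac_j.
\]
Define
\[
\gamma_j=\frac1{\ell_j}\int_{-\alpha}^\alpha\frac{g(s)}{y_j+H(s)}\dd s.
\]
By \eqref{eq:free}, this is an average of $g$ over $(-\alpha,\alpha)$. Since $(y_j+H)g=1+(y_j-\mu_1)g$, we have
\begin{equation}\label{eq:outer}
\int_{-\alpha}^\alpha g\dd s=\ell_j+(y_j-\mu_1)\ell_j\gamma_j<\ell_j+\ell_j\gamma_j(\delta-ac_j).
\end{equation}

\emph{Step 3: the middle interval.} Define $\gamma_2=\ell_2^{-1}\int_{I_2}g(w_1)\dx$. We apply Lemma~\ref{lem:node} with $t_0=\alpha$. For $t\ge\alpha$, the subset of $I_2$ on which $|w_1|>t$ is the interval $(x_-(t),x_+(t))$, whose midpoint is at most $c_2$. As $g'(t)<0$, Fubini's theorem gives
\[
\int_{I_2}(x-c_2)g(w_1)\dx=\int_\alpha^\infty g'(t)\int_{x_-(t)}^{x_+(t)}(x-c_2)\dx\dd t\ge0.
\]
Moreover $g(w_1)w_1'=1+(\lambda_1-\mu_1-ax)g(w_1)$ by \eqref{eq:riccati}, and $\lambda_1-\mu_1\le\delta$. Integrating over $I_2$, we obtain
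\begin{equation}\label{eq:middle}
\int_{|s|>\alpha}g\dd s\le\ell_2+\ell_2\gamma_2(\delta-ac_2).
\end{equation}

\emph{Step 4: summation.} Add \eqref{eq:middle} and the two inequalities \eqref{eq:outer}. The left-hand sides sum to $2$, by \eqref{eq:free} with $n=1$, and so do the lengths $\ell_j$. Using \eqref{eq:geometry}, we find
\begin{equation}\label{eq:sum}
\delta\sum_j\ell_j\gamma_j>a\sum_j\ell_j\gamma_jc_j
=a\ell_2c_2(\gamma_2-\gamma_1)+a\ell_3c_3(\gamma_3-\gamma_1).
\end{equation}
Since $g$ is decreasing in $|s|$, we have $\gamma_2\le g(\alpha)\le\gamma_1$. Next, $\ell_1<\ell_3$ implies $y_1>y_3$ by \eqref{eq:free}. So $(y_1+H(s))/(y_3+H(s))$ is decreasing in $|s|$, and Chebyshev's inequality gives $\gamma_3\ge\gamma_1$. As $c_2<0<c_3$, the right-hand side of \eqref{eq:sum} is non-negative. Hence $\delta>0$.
\end{proof}

The weight $g$ also handles step potentials. The treatment of large steps in the first case below follows \cite{Hor,AK}.

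\begin{proposition}\label{prop:step}
If $0<\alpha\le\infty$ and $a>0$, then $\Gamma_p(a\sgn x;\alpha)>\Gamma_p(0;\alpha)$.
\end{proposition}

\begin{proof}
Let $V=a\sgn x$. Lemma~\ref{lem:reflection} gives $z<0$, that is, $\theta_1(0)>\omega/2$.

\emph{Case 1: $\theta_1(0)\ge\omega$.} On $(-1,0)$ the angle $\theta_i$ solves the equation with zero potential and spectral parameter $\lambda_i+a$. By symmetry, the angle belonging to $\mu_n$ equals $n\omega/2$ at $x=0$. Since $\theta_0(0)<\omega/2$, comparison gives $\lambda_0+a<\mu_1$ and $\lambda_1+a\ge\mu_2$. Thus $\lambda_1-\lambda_0>\mu_2-\mu_1$.

After rescaling $s$, the second identity in \eqref{eq:free} becomes $N(\mu_n)=n\omega/2$, where
\[
N(\mu)=\mu^{1/p}-\vartheta\big(\alpha\mu^{-(p-1)/p}\big),\qquad
N'(\mu)=\frac{\mu^{-(p-1)/p}}p\Big(1+\frac{(p-1)\alpha}{\mu+H(\alpha)}\Big).
\]
The fraction in the last bracket is absent when $\alpha=\infty$. So $N$ is increasing and concave on $(0,\infty)$, and $\mu_2-\mu_1\ge\mu_1-\mu_0$, as required.

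\emph{Case 2: $\omega/2<\theta_1(0)<\omega$.} Here $w_1(0)=-\sigma$ with $0<\sigma<\infty$. The angle equation is autonomous on each half of $I$, so $\theta_1'>0$ on each half. On the left half, $w_1$ increases from $-\alpha$ to $+\infty$ and then from $-\infty$ to $-\sigma$. On the right half it increases from $-\sigma$ to $\alpha$. It passes through $0$ on both halves, so the numbers $y_\pm=\lambda_1\mp a$ satisfy $y_->y_+>0$.

By \eqref{eq:free}, $\int_Ig(w_1)w_1'\dx=2$. Since $g(w_1)w_1'=1+(\lambda_1-\mu_1-V)g(w_1)$, this gives
\begin{equation}\label{eq:stepshift}
(\lambda_1-\mu_1)\int_Ig(w_1)\dx=a\Big(\int_0^1g(w_1)\dx-\int_{-1}^0g(w_1)\dx\Big).
\end{equation}
The images under $|w_1|$ of Lebesgue measure on $(0,1)$ and on $(-1,0)$ are the probability measures $n_\pm(t)\dd t/(y_\pm+H(t))$ on $(0,\infty)$, where
\[
n_+(t)=\mathbf 1_{\{t<\alpha\}}+\mathbf 1_{\{t<\sigma\}},\qquad
n_-(t)=\mathbf 1_{\{t<\alpha\}}+1+\mathbf 1_{\{t>\sigma\}}.
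\]
The ratio $n_+/n_-$ equals $1$ for $t<\sigma$, equals $\frac13$ for $\sigma<t<\alpha$, and vanishes for $t>\max\{\alpha,\sigma\}$. It is thus non-increasing, as is $(y_-+H)/(y_++H)$. By Chebyshev's inequality, the right-hand side of \eqref{eq:stepshift} is non-negative, so $\lambda_1\ge\mu_1$.

On the other hand, $\partial_a\lambda_0=\int_I\rho_0\sgn x\dx<0$ for all $a>0$, by \eqref{eq:HF} and Lemma~\ref{lem:reflection}. Hence $\lambda_0<\mu_0$, and $\lambda_1-\lambda_0>\mu_1-\mu_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:convex}, \ref{thm:well} and \ref{thm:asym}}\label{sec:proofs}

Propositions~\ref{prop:negative}, \ref{prop:linear} and~\ref{prop:step}, together with a reflection for $a<0$, show that
\begin{equation}\label{eq:model}
\Gamma_p(aU;\alpha)>\Gamma_p(0;\alpha)\qquad\text{for all }a\ne0\text{ and }\alpha\in(-\infty,\infty].
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:convex} and \ref{thm:well}]
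Let $(\mathcal K,U)$ be $(\mathcal C,x)$ or $(\mathcal S,\sgn x)$, and let $V\in\mathcal K$. After a reflection we may assume $\alpha\le\beta$.

Suppose first that $\alpha=\beta$. By Lemma~\ref{lem:reduction} and \eqref{eq:model}, the minimum of the gap on $\mathcal K_M$ is $\Gamma_p(0;\alpha)$. The union of the classes $\mathcal K_M$ is dense in $\mathcal K$ for the $L^1$ norm: replace a convex function by supporting lines near $\pm1$, or truncate a single well. So \eqref{eq:bound} follows from Lemma~\ref{lem:variation}.

Next let $\alpha<\beta<\infty$. The potentials
\[
V_j(x)=V(x)+2(\beta-\alpha)j^2\big(x-1+\tfrac1j\big)_+
\]
belong to $\mathcal K$, and $\int_I(V_j-V)\dx=\beta-\alpha$. Fix $\lambda$, and solve the Riccati equation for $V_j$ backwards from $w(1)=\alpha$. As long as $|w|\le|\alpha|+|\beta|+1$, we have
\[
w(x)=\alpha+\int_x^1(V_j-V)\dd y+o(1)
\]
uniformly on $[1-\frac1j,1]$ as $j\to\infty$. For large $j$ the bound on $|w|$ therefore persists on this interval, and $w(1-\frac1j)\to\beta$. To the left of $1-\frac1j$ we have $V_j=V$. So the angle at $x=-1$ converges to the one obtained for $V$ with terminal value $w(1)=\beta$. These angles are continuous and strictly decreasing in $\lambda$. It follows that each eigenvalue for $(V_j;\alpha,\alpha)$ converges to the corresponding eigenvalue for $(V;\alpha,\beta)$, and
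\[
\Gamma_p(V;\alpha,\beta)=\lim_{j\to\infty}\Gamma_p(V_j;\alpha)\ge\Gamma_p(0;\alpha).
\]
The case $\beta=\infty$ follows by continuity. This proves \eqref{eq:bound}.

Finally, suppose that equality holds in \eqref{eq:bound}. Then $V$ minimises $\Gamma_p(\,\cdot\,;\alpha,\beta)$ on $\mathcal K$. Since $V+tU\in\mathcal K$ for all $t\in\R$, we have $\int_IU\psi\dx=0$. Lemma~\ref{lem:shape}(iii) and (i) give $R_1(1)>R_0(1)$. If $\beta>\alpha$, then by \eqref{eq:HF} a small decrease of $\vartheta(\beta)$ would strictly decrease the gap, contradicting \eqref{eq:bound}. So $\beta=\alpha$. Lemma~\ref{lem:reduction} now gives $V=aU+c$, and \eqref{eq:model} forces $a=0$. Conversely, equality clearly holds when $V$ is constant and $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Let $V=0$. We must show that $\int_IU\psi\dx>0$. By Lemma~\ref{lem:shape}(ii) we may assume that $\xi_->-1$, so that $\psi(-1)>0$.

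Lemma~\ref{lem:reflection} gives $z<0$, so the point $x_*=1+2z$ lies in $(z,1)$. By uniqueness for \eqref{eq:prufer}, $u_1$ is odd about $z$ on $[-1,x_*]$. Hence $w_1(x_*)=\alpha$, and Lemma~\ref{lem:shape} gives
\[
w_0(x_*)>\alpha=-w_0(-1).
\]
The functions $w_0(z+t)$ and $-w_0(z-t)$ solve the same autonomous equation on $[0,1+z]$. We have just seen that the first is larger at $t=1+z$, so it is larger throughout. By \eqref{eq:riccati}, $\rho_0(z+t)<\rho_0(z-t)$ for $t>0$. Consequently
\[
\psi(z+t)>\psi(z-t)\qquad(0<t\le1+z).
\]
In particular $\psi(x_*)>\psi(-1)>0$, so $\psi>0$ on $(x_*,1)$ by Lemma~\ref{lem:shape}. These two facts give
\[
\int_Ix\psi\dx=\int_I(x-z)\psi\dx>0,\qquad 2\int_z^1\psi\dx=\int_I\psi\sgn(x-z)\dx>0.
\]
The first inequality is the claim for $U=x$. For $U=\sgn$, the claim follows from Lemma~\ref{lem:shape}(ii) if $\xi_+\le0$. If $\xi_+>0$, then $\psi<0$ on $(z,0)$, and so
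\[
\int_I\psi\sgn x\dx=2\int_0^1\psi\dx>2\int_z^1\psi\dx>0.\qedhere
\]
\end{proof}

\end{document}
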